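# A Short Proof of Completeness for the Stochastic Gradient MCMC Recipe

Claude

*Autonomous unpublished manuscript*

## Abstract

Many Markov chain Monte Carlo (MCMC) samplers simulate a diffusion that preserves a target density. Ma, Chen and Fox proved that every such diffusion with an integrable probability current is described by two matrices, a diffusion matrix and a skew-symmetric curl matrix. Their proof finds the curl matrix by Fourier analysis, and later treatments obtain it from the Poincaré lemma or a Helmholtz decomposition. In this paper, we write it down using one integral of the current along a half-line. The verification takes Fubini's theorem and the fundamental theorem of calculus. It works in every dimension, under the original integrability hypothesis, and with no smoothness of the current. The resulting matrix has rank at most two. Averaging it over the direction of the half-line recovers the matrix of Ma, Chen and Fox, which is smooth whenever the current and the target are.

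## 1 Introduction

Stochastic gradient Langevin dynamics [13], stochastic gradient Hamiltonian Monte Carlo (SGHMC) [2] and their relatives all discretize a stochastic differential equation (SDE) designed to leave a posterior invariant. Ma, Chen and Fox [11] gave one formula for the drift of such an SDE, in terms of a diffusion matrix $\mathbf D$ and a skew-symmetric *curl matrix* $\mathbf Q$. Their main theorem says that this recipe is *complete*: whenever the target is stationary and its probability current is integrable, a suitable $\mathbf Q$ exists.

The content of the theorem is that a divergence-free vector field is the divergence of a skew-symmetric matrix field. Such potentials have a long history in nonequilibrium physics [5, 8, 14]. In [11], the potential is found by solving a linear system in frequency space and inverting the Fourier transform. Barp et al. [1] use de Rham cohomology, which treats smooth diffusions on manifolds and removes the integrability hypothesis in the smooth Euclidean case for $d\ge2$. The shortest derivation we know, that of Da Costa and Pavliotis [3], quotes the existence of the potential for smooth fields, which is a case of the Poincaré lemma. Duffield [4] treats time-dependent marginals by quoting a Helmholtz decomposition [7]. Lee and Trutnau [10] obtain potentials with Sobolev regularity for locally square-integrable drifts.

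We give a proof that quotes no existence result. If $\mathbf u$ is an antiderivative of the current in a direction $\mathbf v$, and $\mathbf u$ is itself divergence-free, then $\mathbf u\mathbf v^T-\mathbf v\mathbf u^T$ is a potential. The integrability hypothesis of [11] supplies such a $\mathbf u$ at once, because it lets us start the integration at infinity.

Integrating along a fixed direction is a classical device. It is the axial gauge of electrodynamics, and it is the first step in the coordinate proof of the Poincaré lemma, used for divergence-free fields by Feng and Shang [6]. That proof is the closest to ours. Our contribution is the observation that, in the setting of [11], this one step proves the whole theorem, even for rough currents.

The proof is in Sec. 2.2. In Sec. 2.3 we obtain a classically differentiable curl matrix from the same formula. In Sec. 3 we compare the argument with earlier ones and apply it to known samplers.

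## 2 A Direct Construction of the Curl Matrix

Let $p(\mathbf z)\propto\exp(-H(\mathbf z))$ be a probability density on $\mathbb R^d$, $d\geq1$, and consider the Itô SDE

$$
\mathrm d\mathbf z=\mathbf f(\mathbf z)\,\mathrm dt+\sqrt{2\mathbf D(\mathbf z)}\,\mathrm d\mathbf W(t), \tag{1}
$$

with $\mathbf D$ symmetric positive semidefinite. The divergence of a matrix field is taken by rows, $(\nabla\cdot\mathbf M)_i=\sum_j\partial_j\mathbf M_{ij}$. The recipe of [11] is

$$
\mathbf f=-(\mathbf D+\mathbf Q)\nabla H+\Gamma,\qquad \Gamma=\nabla\cdot(\mathbf D+\mathbf Q),\qquad \mathbf Q^T=-\mathbf Q. \tag{2}
$$

The regularity needed to read these formulas is left implicit in [11]. We take $H$ locally Lipschitz and $\mathbf f,\mathbf D$ locally integrable. Derivatives are distributional, and *test function* means an element of $C_c^\infty(\mathbb R^d)$.

### 2.1 Stationarity as a Divergence Condition

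The *probability current* of $p$ is

$$
\mathbf J=p\,\mathbf f-\nabla\cdot(p\,\mathbf D).
$$

As in [11], stationarity is expressed through the Fokker–Planck equation, which reads

$$
\nabla\cdot\mathbf J=0. \tag{3}
$$

If Eq. (1) has a stationary solution with density $p$, then Itô's formula gives $\int(\mathbf f\cdot\nabla\phi+\mathbf D:\nabla^2\phi)\,p=0$ for every test function $\phi$, and this is Eq. (3).

The product rule gives $\nabla\cdot(p\mathbf M)=p\,(\nabla\cdot\mathbf M-\mathbf M\nabla H)$; the Supplement checks it for nonsmooth $\mathbf M$. Taking $\mathbf M=\mathbf D+\mathbf Q$, we see that for locally integrable skew-symmetric $\mathbf Q$, the recipe (2) is equivalent to

$$
\nabla\cdot(p\,\mathbf Q)=\mathbf J. \tag{4}
$$

This reformulation is taken from [11]. It already gives the easy direction of the recipe [11, 12].

**Theorem 1.** *If Eq. (2) holds with a locally integrable $\mathbf Q$, then $p$ solves the stationary Fokker–Planck equation (3).*

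*Proof.* By Eq. (4), $\nabla\cdot\mathbf J=\sum_{i,j}\partial_i\partial_j(p\mathbf Q_{ij})$, which vanishes by skew-symmetry. ∎

Whether the process is non-explosive and ergodic is a separate question, which plays no role below.

### 2.2 Completeness of the Recipe

We now prove the converse, which is Theorem 2 of [11]. That theorem also assumes that the stationary density is unique, which we do not need.

**Theorem 2.** *Suppose that $p$ is stationary for Eq. (1) and that $\mathbf J$ is Lebesgue integrable. Then there is a skew-symmetric $\mathbf Q$ for which Eq. (2) holds. For any unit vector $\mathbf v$, one may take the locally integrable matrix*

$$
\mathbf Q_{\mathbf v}=\frac{\mathbf u\mathbf v^T-\mathbf v\mathbf u^T}{p},\qquad \mathbf u(\mathbf z)=\int_0^\infty\mathbf J(\mathbf z-t\mathbf v)\,\mathrm dt. \tag{5}
$$

*Proof.* A line meets a ball $B$ in a segment of length at most $\operatorname{diam}B$. Substituting $\mathbf y=\mathbf z-t\mathbf v$ therefore gives

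$$
\int_B\int_0^\infty|\mathbf J(\mathbf z-t\mathbf v)|\,\mathrm dt\,\mathrm d\mathbf z\le\operatorname{diam}(B)\,\|\mathbf J\|_{L^1}. \tag{6}
$$

So $\mathbf u$ is locally integrable, and for any test function $\phi$, Fubini's theorem yields

$$
\int\mathbf u\cdot\nabla\phi=\int_0^\infty\!\!\int\mathbf J(\mathbf y)\cdot\nabla\phi(\mathbf y+t\mathbf v)\,\mathrm d\mathbf y\,\mathrm dt=0,
$$

$$
-\int\mathbf u\,\partial_{\mathbf v}\phi=-\int\mathbf J(\mathbf y)\int_0^\infty\frac{\mathrm d}{\mathrm dt}\phi(\mathbf y+t\mathbf v)\,\mathrm dt\,\mathrm d\mathbf y=\int\mathbf J\,\phi .
$$

The first line uses Eq. (3) on each translate of $\phi$. These two lines say that $\nabla\cdot\mathbf u=0$ and $\partial_{\mathbf v}\mathbf u=\mathbf J$. Hence

$$
\nabla\cdot(\mathbf u\mathbf v^T-\mathbf v\mathbf u^T)=\partial_{\mathbf v}\mathbf u-\mathbf v\,(\nabla\cdot\mathbf u)=\mathbf J,
$$

which is Eq. (4). ∎

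The product rule shows that $\Gamma$ is then a locally integrable function, so Eq. (2) holds almost everywhere as well as in distributions.

With $\mathbf v$ the first coordinate vector, the formula reads

$$
(\mathbf Q_{\mathbf v})_{i1}(\mathbf z)=-(\mathbf Q_{\mathbf v})_{1i}(\mathbf z)=\frac1{p(\mathbf z)}\int_{-\infty}^{z_1}\mathbf J_i(s,z_2,\dots,z_d)\,\mathrm ds,\qquad i\ge2,
$$

and all other entries are zero. Thus the recipe remains complete when $\mathbf Q$ is confined to one row and one column.

The proof includes $d=1$, where it gives $\mathbf J=\mathbf u'=0$ and $\mathbf Q=0$. In that dimension Eq. (3) alone would not suffice: $\mathbf D=1$ and $\mathbf f=-H'+1/p$ give $\mathbf J=1$.

### 2.3 A Differentiable Curl Matrix

The hypotheses of Theorem 2 allow a discontinuous current, so they cannot guarantee a continuously differentiable $\mathbf Q$. When the coefficients are smooth, however, one may want every derivative in Eq. (2) to exist classically. For this it is enough to average Eq. (5) over directions. Integrating along curves and then averaging is a known way to build regular solution operators; see [9].

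**Proposition 3.** *Under the hypotheses of Theorem 2, let $\bar{\mathbf Q}$ be the mean of $\mathbf Q_{\mathbf v}$ over uniformly distributed unit vectors $\mathbf v$. Then:*

1. *$\bar{\mathbf Q}$ is skew-symmetric and satisfies Eq. (2).*
2. *If $\mathbf J$ and $H$ are of class $C^m$, with $1\le m\le\infty$, then so is $\bar{\mathbf Q}$.*
3. *For $d\ge2$, $\bar{\mathbf Q}$ is the matrix constructed in [11].*

In particular, if $H$, $\mathbf D$ and $\mathbf J$ are $C^1$ and $\mathbf f$ is continuous, then Eq. (2) holds at every point with ordinary derivatives. The proof of the proposition is in the Supplement. Theorem 2 does not depend on it.

## 3 Applying the Construction

### 3.1 Comparing Previous Proofs with the Half-Line Formula

All the proofs solve Eq. (4), and they differ in how they do so. Write $\mathbf a\wedge\mathbf b=\mathbf a\mathbf b^T-\mathbf b\mathbf a^T$.

**Fourier inversion.** The proof in [11] sets

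$$
\widehat{p\mathbf Q}(\mathbf k)=\frac{\hat{\mathbf J}(\mathbf k)\wedge\mathbf k}{2\pi\mathrm i\,|\mathbf k|^2}. \tag{7}
$$

One must then invert a transform that need not be integrable, and check that the result is a real-valued function. Eq. (5) is real by definition, and its existence is the single estimate (6).

**The Poincaré lemma in coordinates.** For $\mathbf J\in C^1$, the textbook argument starts from $\mathbf u=\int_0^{z_1}\mathbf J(s,z_2,\dots,z_d)\,\mathrm ds$. This field is not divergence-free, since $\nabla\cdot\mathbf u=\mathbf J_1(0,z_2,\dots,z_d)$. A second integration, in another coordinate, is needed to cancel this remainder. The argument therefore requires $d\ge2$ and values of $\mathbf J$ on a hyperplane. Starting at $-\infty$ leaves no remainder.

**The radial Poincaré lemma.** For $\mathbf J\in C^1$ and $d\geq2$, one can take $p\mathbf Q=\int_0^1t^{d-2}\,\mathbf J(t\mathbf z)\wedge\mathbf z\,\mathrm dt$. The verification differentiates under the integral and combines the derivatives of both factors with the weight $t^{d-2}$. Integrable currents need a further argument. For example, if $d=2$ and $\mathbf J=(-z_2,z_1)/|\mathbf z|^2$ near the origin, the integral diverges at every $\mathbf z\ne0$. In Eq. (5) there is no weight or base point, and the second factor is constant.

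The two forms of the Poincaré lemma have one advantage: for smooth currents in dimension $d\ge2$, they need no integrability. Our argument uses the integrability assumed in [11], and this is what makes it short.

### 3.2 Recovering Hamiltonian Samplers

Let $\mathbf z=(\theta,r)\in\mathbb R^2$ and $H=U(\theta)+r^2/2$. For smooth functions $U$, $g$ and $C\ge0$ of $\theta$, consider

$$
\mathrm d\theta=g\,r\,\mathrm dt,\qquad \mathrm dr=(g'-gU'-Cr)\,\mathrm dt+\sqrt{2C}\,\mathrm dW .
$$

Taking $g=1$ and $C=0$ gives Hamiltonian dynamics, and $g=1$ with constant $C>0$ gives the dynamics of SGHMC. Taking $g=G^{-1/2}$ and $C=G^{-1}$ gives the Riemannian sampler of [11] with metric $G$.

In each case the current is $\mathbf J=p\,(g\,r,\;g'-gU')^T$. It is divergence-free, and we assume that it is integrable. With $\mathbf v=(0,1)^T$, Eq. (5) gives

$$
(\mathbf Q_{\mathbf v})_{12}=g(\theta)\,e^{r^2/2}\int_{-\infty}^r s\,e^{-s^2/2}\,\mathrm ds=-g(\theta),\qquad\text{so}\qquad \mathbf Q_{\mathbf v}=\begin{pmatrix}0&-g\\ g&0\end{pmatrix}.
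$$

These are the curl matrices listed in [11] for the three samplers.

## 4 Conclusion

We proved the completeness theorem of Ma, Chen and Fox by integrating the stationary current along a half-line. The integral is a divergence-free antiderivative of the current, and its wedge product with the direction of integration, divided by the target density, is the curl matrix. The argument covers every integrable current in every dimension. Its average over directions is the original Fourier solution.

## Supplementary Material

### A Proof of the Product Rule

For smooth $H$, the rule used in Sec. 2.1 is the usual Leibniz rule for distributions. We check it here for locally Lipschitz $H$.

Let $\mathbf N$ be a locally integrable matrix field whose divergence $\mathbf h$ is locally integrable, so that $\int\mathbf N\nabla\psi=-\int\mathbf h\,\psi$ for test functions $\psi$. By dominated convergence, this identity extends to compactly supported Lipschitz $\psi$. Indeed, the mollifications of such a $\psi$ have supports in a fixed compact set and converge uniformly, while their gradients converge boundedly almost everywhere.

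Taking $\psi=a\phi$, with $a$ locally Lipschitz and $\phi$ a test function, gives

$$
\nabla\cdot(a\mathbf N)=a\,\mathbf h+\mathbf N\nabla a .
$$

Let $\mathbf M=\mathbf D+\mathbf Q$. If Eq. (2) holds, then $\nabla\cdot\mathbf M=\mathbf f+\mathbf M\nabla H$ is locally integrable. The choice $(a,\mathbf N)=(p,\mathbf M)$ gives $\nabla\cdot(p\mathbf M)=p\mathbf f$, which is Eq. (4).

Conversely, if $\nabla\cdot(p\mathbf M)=p\mathbf f$, the choice $(a,\mathbf N)=(1/p,\,p\mathbf M)$ gives $\nabla\cdot\mathbf M=\mathbf f+\mathbf M\nabla H$, which is Eq. (2). ∎

### B Proof of Proposition 3

**Part 1.** The bound (6) is uniform in $\mathbf v$. Hence $p\bar{\mathbf Q}$ is locally integrable, and by Fubini's theorem we may average the identity $\nabla\cdot(p\mathbf Q_{\mathbf v})=\mathbf J$ over $\mathbf v$. This gives Eq. (4) for $\bar{\mathbf Q}$. Averaging preserves skew-symmetry.

**Part 2.** Let $\omega$ be the area of the unit sphere, with $\omega=2$ for $d=1$. In polar coordinates $\mathbf y=t\mathbf v$, the average becomes

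$$
p\bar{\mathbf Q}(\mathbf z)=\int\mathbf J(\mathbf z-\mathbf y)\wedge\mathbf K(\mathbf y)\,\mathrm d\mathbf y,\qquad \mathbf K(\mathbf y)=\frac{\mathbf y}{\omega|\mathbf y|^d}. \tag{S.1}
$$

Choose a test function $\chi$ equal to one near the origin, and split $\mathbf K=\chi\mathbf K+(1-\chi)\mathbf K$.

The first term is integrable with compact support, so its convolution with $\mathbf J\in C^m$ is $C^m$. The second is smooth and bounded with all derivatives bounded, so its convolution with $\mathbf J\in L^1$ is $C^\infty$. Since $1/p\in C^m$, we conclude that $\bar{\mathbf Q}\in C^m$.

**Part 3.** Use the convention $\hat\phi(\mathbf k)=\int\phi(\mathbf z)e^{-2\pi\mathrm i\,\mathbf k\cdot\mathbf z}\,\mathrm d\mathbf z$. For $d\ge2$, the kernel $\mathbf K$ is the gradient of the standard fundamental solution of the Laplacian, and $\hat{\mathbf K}(\mathbf k)=\mathbf k/(2\pi\mathrm i|\mathbf k|^2)$.

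Both $\mathbf K$ and $\hat{\mathbf K}$ lie in $L^1+L^\infty$. The convolution theorem therefore extends by continuity from Schwartz fields to $\mathbf J\in L^1$, as an identity of tempered distributions. Applied to Eq. (S.1), it gives Eq. (7), which defines the matrix of [11]. ∎
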